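# A short proof of optimal homomorphism testing against online adversaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelman, Meir, Nayak and Raskhodnikova proved that homomorphisms between arbitrary finite groups can be tested with $O(1/\varepsilon+\log t)$ queries against an adversary who erases or corrupts $t$ values per query. We give a short, self-contained proof of their theorem for its full range of parameters. We use a single test: the Blum–Luby–Rubinfeld test with one of its two random points replaced by a random subproduct. The analysis consists of three elementary lemmas and has no case distinctions. A small variation gives $O(1/\varepsilon+\log_p t)$ queries, where $p$ is the least prime dividing the order of the domain.

## 1. Introduction

### The model and the theorem

Groups are written multiplicatively and need not be abelian. A function $f:G\to H$ is *$\varepsilon$-far* if it differs from every homomorphism on at least an $\varepsilon$ fraction of $G$.

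In the online manipulation model [KRV, BKMR], a tester queries an oracle that initially equals $f$. After each answer, an adversary may modify the oracle. An *erasure* adversary replaces values by the symbol $\bot$, and a *corruption* adversary replaces them by arbitrary elements of $H$. The adversary knows $f$, the algorithm and all past queries, but not the tester's future coin tosses. It is *$t$-online budget-managing* if, after $i$ queries, the oracle differs from $f$ in at most $it$ places. This includes the fixed-rate adversary, which cannot save its budget for later.

An *$\varepsilon$-tester* must accept with probability at least $2/3$ if the original $f$ is a homomorphism, and reject with probability at least $2/3$ if the original $f$ is $\varepsilon$-far. It has *one-sided error* if it always accepts homomorphisms.

We prove the main theorem of [KMNR], with an explicit and unoptimized constant.

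**Theorem 1.** *Let $G$ and $H$ be finite groups, let $\varepsilon\in(0,1)$, and let*
$$0\le t\le 10^{-8}\cdot\min\{\varepsilon^2,\ 1/\log_2^2|G|\}\cdot|G|.$$
*There is an $\varepsilon$-tester for homomorphisms $G\to H$ that makes $O(1/\varepsilon+\log(1+t))$ queries and works against every $t$-online budget-managing erasure or corruption adversary. Against erasures it has one-sided error.*

For $t\ge1$ the bound is $O(1/\varepsilon+\log t)$. We write $1+t$ only to cover rates below $1$.

### Previous results

Without an adversary, $O(1/\varepsilon)$ queries suffice, by Blum, Luby and Rubinfeld [BLR] and Ben-Or, Coppersmith, Luby and Rubinfeld [BCLR].

Kalemaj, Raskhodnikova and Varma [KRV] introduced the online model. For $\mathbb F_2^n\to\mathbb F_2$ they gave the first tester and an $\Omega(\log t)$ lower bound. In that case Ben-Eliezer, Kelman, Meir and Raskhodnikova [BKMR] obtained the optimal bound $O(1/\varepsilon+\log t)$ using Fourier analysis. Arora, Kelman and Meir [AKM] simplified their argument and reached the range of $t$ in Theorem 1. They did so by switching to the sample-based tester of Goldreich and Ron [GR] when $t$ is large or $\varepsilon$ is small. More recently, Kelman, Meir and Zheng [KMZ] treated Reed–Muller codes and lifted affine-invariant codes over finite fields.

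For general groups, Theorem 1 is due to Kelman, Meir, Nayak and Raskhodnikova [KMNR], and theirs is the only earlier proof that I know. It analyzes a "random signs test" and has four parts (section numbers refer to the arXiv version):

1. soundness for functions within distance $1/8$ of a homomorphism, by a recurrence (§3.1);
2. soundness for the remaining functions, by self-correction over signed $2k$-tuples with a prescribed product (§3.2);
3. a framework of unpredictable testers, an amplification lemma, and a flatness estimate that applies when $1/\varepsilon+\log t$ is at most a small multiple of $\log|G|$ (§§4–5);
4. a second tester for the other parameters, justified by theorems of [GR] and [AKM] (§5).

### What is new

The contribution is a simpler tester and a much shorter proof, which uses no outside result, not even the soundness of the BLR test.

- **One soundness argument covers all distances.** We use a product of random length, with no signs, and keep one further random point $y$ outside it. The extra point lets the classical two-point self-corrector work however long the product is (Lemma 1). The random length lets a pairing argument detect any wrong sampled value (Lemma 2). These two lemmas replace parts 1 and 2.
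- **One tester covers all parameters.** The proofs in [AKM, KMNR] need the candidates for the last query to be pairwise distinct, which fails when there are too many of them. We only bound the probability that two random candidates coincide (Lemma 3). This replaces parts 3 and 4.

Section 4, which is not needed for Theorem 1, uses the same proof to extend the $O(1/\varepsilon+\log_p t)$ bound of [KMNR] from maps $\mathbb F_p^n\to\mathbb F_p^r$ to all finite groups.

The ingredients have classical sources. Querying a random reserve and then a random combination of its elements comes from [KRV, BKMR]. Lemma 1 adapts the self-correction argument of [BLR, BCLR]. The pairing in Lemma 2 is the random subproduct argument of Babai, Luks and Seress [BLS]. The collision count in Lemma 3 goes back to Erdős and Rényi [ER].

## 2. The tester

Given $x_1,\dots,x_m\in G$ and $S=\{i_1<\dots<i_k\}\subseteq[m]$, write
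$$x_S=x_{i_1}\cdots x_{i_k},\qquad f_S=f(x_{i_1})\cdots f(x_{i_k}).$$
Empty products equal the identity. Let $m$ be the least integer such that
$$m\ge 50,\qquad m\ge 1/\varepsilon,\qquad 2^m\ge t^2 .$$

> **One round.**
> 1. Draw and query, one at a time, independent uniform elements $x_1,\dots,x_m,y\in G$.
> 2. Draw a uniformly random nonempty set $S\subseteq[m]$ and query $x_Sy$.
> 3. The round *fails* if none of its answers is $\bot$ and the answers violate
> $$f(x_Sy)=f_S\,f(y).$$
>
> **The tester** runs ten independent rounds and then rejects if and only if some round failed.

The tester makes $q=10(m+2)=O(1/\varepsilon+\log(1+t))$ queries, and they do not depend on the answers. Since $S$ is nonempty, $x_S$ is uniform in $G$.

## 3. Proof of Theorem 1

Lemmas 1 and 2 concern a fixed function $f:G\to H$, with no adversary. Lemma 1 shows that if a round rarely fails, then $f_S$ usually equals $h(x_S)$ for some homomorphism $h$. Lemma 2 shows that this is impossible when $f$ is $\varepsilon$-far. Lemma 3 shows that the adversary rarely affects any answer.

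**Lemma 1.** *Let $(A,B)$ be a random element of $G\times H$ with $A$ uniform in $G$. Let $y\in G$ be uniform and independent of $(A,B)$. If*
$$\rho:=\Pr[f(Ay)\ne Bf(y)]<1/6,$$
*then there is a homomorphism $h:G\to H$ with $\Pr[B\neq h(A)]<1/4$.*

*Proof.* For $a\in G$ and $b\in H$, put $d(a,b)=\Pr_y[f(ay)\ne bf(y)]$, so that $\mathbb E\,d(A,B)=\rho$. We have
$$d(aa',bb')\le d(a,b)+d(a',b'), \tag{1}$$
$$d(a,b)+d(a,b')\ge1\quad\text{if } b\ne b'. \tag{2}$$
For (1), the equations $f(a\cdot a'y)=bf(a'y)$ and $f(a'y)=b'f(y)$ together imply $f(aa'y)=bb'f(y)$, and $a'y$ is uniform. For (2), $f(ay)$ cannot equal both $bf(y)$ and $b'f(y)$.

Let $h(a)$ be a value of $b$ that minimizes $d(a,b)$, and let $\ell(a)$ be the minimum. Since $A$ is uniform, the average of $\ell$ over $G$ is at most $\rho$. By (1), $\ell(a)\le\ell(u)+\ell(u^{-1}a)$ for all $u\in G$. Averaging over $u$ gives
$$\ell(a)\le2\rho<1/3\qquad\text{for every }a\in G.$$
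Hence, by (2),
$$d(a,b)>2/3\qquad\text{whenever } b\ne h(a). \tag{3}$$

By (1), $d(aa',h(a)h(a'))\le\ell(a)+\ell(a')<2/3$, so (3) forces $h(aa')=h(a)h(a')$. Thus $h$ is a homomorphism. Finally, (3) and Markov's inequality give $\Pr[B\ne h(A)]\le\frac32\rho<\frac14$. ∎

**Lemma 2.** *If $f$ is $\varepsilon$-far, then $\Pr[f_S\ne h(x_S)]>1/4$ for every homomorphism $h$. The probability is over $x_1,\dots,x_m$ and $S$, drawn as in one round.*

*Proof.* With probability at least $1-(1-\varepsilon)^m\ge1-1/e>1/2$, some index $i$ has $f(x_i)\ne h(x_i)$. Fix such a sequence $x_1,\dots,x_m$, and let $i$ be the first such index. Call a set $R\subseteq[m]$ a *witness* if $f_R\ne h(x_R)$.

Pair each set $R$ not containing $i$ with $R'=R\cup\{i\}$. Since $f$ and $h$ agree on $x_1,\dots,x_{i-1}$, there are $u,v,w\in H$ with
$$f_R=uv,\qquad h(x_R)=uw,\qquad f_{R'}=u\,f(x_i)\,v,\qquad h(x_{R'})=u\,h(x_i)\,w.$$
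If $v\ne w$, then $R$ is a witness. If $v=w$, then $R'$ is a witness. So at least half of all subsets are witnesses. The empty set is not one, so $S$ is a witness with probability at least $1/2$. ∎

Now let the adversary act. Call a query *spoiled* if its answer differs from the value of the original $f$. Put $T=qt$.

**Lemma 3.** *Against any $t$-online budget-managing adversary, the probability that some query is spoiled is at most*
$$\frac{qT}{|G|}+10\sqrt{\frac{T}{2^m-1}+\frac{T}{|G|}}.$$

*Proof.* Consider one query. Let $V$ be the entire history, including the adversary's moves, just before the tester draws that query. Then $V$ determines the set $M$ on which the current oracle differs from $f$, and $|M|\le T$.

A query in Step 1 is uniform and independent of $V$, so it is spoiled with probability at most $T/|G|$.

For a query in Step 2, $V$ determines $x_1,\dots,x_m,y$, while $S$ is independent of $V$. Put $\pi(g)=\Pr[x_Sy=g\mid V]$, and let $S'$ be a copy of $S$ independent of everything else. By Jensen's inequality and Cauchy–Schwarz,
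$$\Pr[x_Sy\in M]^2\le\mathbb E\Big[\Big(\sum_{g\in M}\pi(g)\Big)^2\Big]\le T\cdot\mathbb E\Big[\sum_{g\in G}\pi(g)^2\Big]=T\cdot\Pr[x_S=x_{S'}].$$
We have $S=S'$ with probability $1/(2^m-1)$. For fixed $S\ne S'$, some $x_i$ occurs in exactly one of the two products. Given the other $x_j$, exactly one value of $x_i$ makes the products equal. Therefore
$$\Pr[x_S=x_{S'}]\le\frac1{2^m-1}+\frac1{|G|}.$$

A union bound over the at most $q$ queries of Step 1 and the ten queries of Step 2 proves the lemma. ∎

**Proof of Theorem 1.** First suppose that there is no adversary. A homomorphism passes every round. If $f$ is $\varepsilon$-far, each round fails with probability at least $1/6$, since otherwise Lemma 1 with $(A,B)=(x_S,f_S)$ would contradict Lemma 2. So the tester errs with probability at most $(5/6)^{10}<1/6$.

Next we evaluate the bound of Lemma 3. Let $L=\max\{1/\varepsilon,\log_2|G|\}\ge1$, so that $t\le10^{-8}|G|/L^2$. In particular $t\le|G|$, so $m\le\max\{50,\lceil2L\rceil\}\le50L$ and $520\le q\le520L$. Using also $t\le2^{m/2}$ and $m\ge50$, we obtain
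$$\frac{qT}{|G|}\le520^2\cdot10^{-8}<0.003,\qquad \frac{T}{|G|}<10^{-5},\qquad \frac{T}{2^m-1}\le\frac{20(m+2)}{2^{m/2}}<4\cdot10^{-5}. \tag{4}$$
Thus some query is spoiled with probability at most $0.003+10\sqrt{5\cdot 10^{-5}}<1/6$.

If no query is spoiled, the tester gives the same verdict as it would with the same coins and no adversary. Its total error is therefore less than $1/6+1/6=1/3$, for both erasures and corruptions. Under erasures, a round can fail only on true values of $f$, so a homomorphism is never rejected. ∎

**Remark.** Random signs were introduced in [KMNR] because the fixed-length check $f(x_1\cdots x_k)=f(x_1)\cdots f(x_k)$ is not sound. For example, it accepts a constant function $f\equiv b\neq 1$ whenever $b^{k-1}=1$. Our test has no such problem, because the paired sets in Lemma 2 have consecutive sizes.

## 4. Fewer queries when $|G|$ has no small prime factor

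For maps $\mathbb F_p^n\to\mathbb F_p^r$ with $p$ prime, [KMNR, §6.2] gives a tester with random coefficients. It makes $O(1/\varepsilon+\log_pt)$ queries when $t\le c\min\{\varepsilon^2,1/n^2\}p^n$, for an absolute constant $c>0$. They also prove an $\Omega(\log_pt)$ lower bound for $r=1$. Using random exponents in our test gives the following generalization of their upper bound.

**Theorem 2.** *Let $G$ and $H$ be finite groups with $|G|>1$, and let $p$ be the least prime dividing $|G|$. Let $\varepsilon\in(0,1)$ and*
$$0\le t\le10^{-8}\cdot\min\{\varepsilon^2,\ 1/\log_p^2|G|\}\cdot|G|.$$
*Then the conclusion of Theorem 1 holds with $O(1/\varepsilon+\log_p(1+t))$ queries, where the implied constant is absolute.*

*Proof.* Let $m$ be the least integer with $m\ge50$, $m\ge2/\varepsilon$ and $p^m\ge t^2$. In the tester, replace $S$ by a uniformly random nonzero vector $s\in\{0,\dots,p-1\}^m$, and replace $x_S$ and $f_S$ by
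$$x_s=x_1^{s_1}\cdots x_m^{s_m},\qquad f_s=f(x_1)^{s_1}\cdots f(x_m)^{s_m}.$$
Homomorphisms still pass every round. We check the three lemmas in turn.

*Lemma 1 applies to $(x_s,f_s)$.* If $0<|k|<p$, then $k$ is invertible modulo $|G|$, so $x\mapsto x^k$ is a bijection of $G$. Hence $x_s$ is uniform.

*Lemma 2 still holds.* With probability at least $1-e^{-2}$, there is a first index $i$ with $f(x_i)\ne h(x_i)$. Fix such a sequence $x_1,\dots,x_m$ and all $s_j$ with $j\ne i$. After cancelling the common prefix, the equation $f_s=h(x_s)$ reads
$$f(x_i)^{s_i}\,v=h(x_i)^{s_i}\,w,$$
where $v$ and $w$ do not depend on $s_i$. If it held for two consecutive values of $s_i$, we would get $f(x_i)=h(x_i)$. So it fails for at least $\lfloor p/2\rfloor\ge p/3$ of the $p$ values. The equation holds for $s=0$, so excluding that vector only raises the probability that it fails. Thus
$$\Pr[f_s\ne h(x_s)]\ge(1-e^{-2})/3>1/4.$$

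*Lemma 3 holds with $p^m-1$ in place of $2^m-1$.* Fix $s\ne s'$, and let $i$ be the first coordinate where they differ. After cancelling the common prefix, $x_s=x_{s'}$ says that $x_i^{s_i-s'_i}$ equals an element determined by $x_{i+1},\dots,x_m$. Since $0<|s_i-s_i'|<p$, this has probability $1/|G|$. The rest of the proof of Lemma 3 is unchanged.

Finally, put $L=\max\{1/\varepsilon,\log_p|G|\}$. Again $m\le\max\{50,\lceil2L\rceil\}\le50L$, and
$$\frac{T}{p^m-1}\le\frac{20(m+2)}{p^{m/2}}\le\frac{20(m+2)}{2^{m/2}}.$$
So the estimates (4) hold with $p^m-1$ in place of $2^m-1$, and the proof concludes exactly as for Theorem 1. ∎
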